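\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ainfty}{A^{restricted}_{\infty}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\a{\alpha} \def\b{\beta} \def\g{\gamma}
\def\e{\varepsilon} \def\om{\omega} \def\z{\zeta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Factorization in weighted Fock spaces]
{Finite factorization and division in weighted Fock spaces on $\C^n$}
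\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each function of the Fock space $\F^1_{2\a}(\C^n)$ is a sum of $2^{n-1}+1$ products of two functions of $\F^2_\a(\C^n)$, and that fewer than $2^{n-1}$ products are not enough. The same holds for all H\"older exponents and for Fock spaces induced by Muckenhoupt weights. The proof rests on a sharp division theorem: the least number of functions $G_i\in\F^\infty_\a$ such that $\F^2_{2\a}=\sum_iG_i\F^2_\a$ is $2^n+1$. For $n=1$ we show that one product is not enough, so Horowitz's factorization theorem has no analogue in the Fock space.
\end{abstract}
\maketitle

\section{Introduction}

We write $H(\C^n)$ for the space of entire functions of $n$ variables, $dV$ for the Lebesgue measure and $B(z,\varrho)$ for the Euclidean ball. For $\b\ge0$ and a function $f$ on $\C^n$, put
$$|f|_\b(z):=|f(z)|e^{-\frac\b2|z|^2}.$$
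Given $0<p,\b<\infty$ and a locally integrable weight $\om>0$, the Fock space $\F^p_{\b,\om}$ is formed by the $f\in H(\C^n)$ with
$$\|f\|^p_{\F^p_{\b,\om}}:=\int_{\C^n}|f|_\b^p\,\om\,dV<\infty,$$
and $\F^\infty_{\b,\om}=\F^\infty_\b$ by those for which $|f|_\b$ is bounded. We omit $\om$ when $\om=1$ (see \cite{Zhu}). If $\frac1p=\frac1{p_1}+\frac1{p_2}$, H\"older's inequality shows that the product of a function of $\F^{p_1}_{\a,\om}$ and a function of $\F^{p_2}_{\a,\om}$ lies in $\F^p_{2\a,\om}$. The factorization problem asks for a converse.

In the unit disc, Horowitz \cite{Ho} proved that every function of the Bergman space $A^p$ is a single product of functions of $A^{p_1}$ and $A^{p_2}$. This has been extended to large classes of weights \cite{HS,KR}. In the unit ball a single product is not enough \cite{Go}, and infinite sums of products are used instead \cite{CRW,PZ}. What is known for Fock spaces is of this second kind. The following result goes back to Janson, Peetre and Rochberg \cite{JPR}, and is a particular case of \cite[Corollary~1.2]{CFPa}.

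\begin{lettertheorem}\label{th:A}
Let $\a>0$, $1\le p<\infty$ and $\frac1p+\frac1{p'}=1$. Each $f\in\F^1_{2\a}$ can be written as $f=\sum_{i=1}^\infty g_ih_i$, with
$\sum_i\|g_i\|_{\F^p_\a}\|h_i\|_{\F^{p'}_\a}\le C\|f\|_{\F^1_{2\a}}$.
\end{lettertheorem}

Theorem~\ref{th:A} leaves open whether a fixed finite number of products is enough and, when $n=1$, whether one is enough. We know of no answer to either question in the literature. We answer both, and we find the number of products up to one unit.

Our weights are taken from the class $\Ainfty$ studied in \cite{Is,CFP}. A weight $\om$ is in this class if there is $q\in(1,\infty)$ such that, for each $\varrho>0$,
\begin{equation}\label{eq:Aq}
\sup_{z\in\C^n}\om(B(z,\varrho))\left(\int_{B(z,\varrho)}\om^{-\frac1{q-1}}\,dV\right)^{q-1}<\infty,
\end{equation}
where $\om(E)=\int_E\om\,dV$. We call $\om\in\Ainfty$ \emph{tempered} if there are $C,\kappa\ge0$ with
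\begin{equation}\label{eq:temp}
\om(B(z,1))\le C(1+|z-w|)^\kappa\,\om(B(w,1)),\qquad z,w\in\C^n.
\end{equation}
All Muckenhoupt $A_\infty$ weights are tempered, and so are their products with real powers of $1+|z|$.

\begin{theorem}\label{th:fact}
Let $\a>0$, $0<p_1,p_2\le\infty$, $\frac1p=\frac1{p_1}+\frac1{p_2}$, and let $\om$ be a tempered weight on $\C^n$.
\begin{enumerate}
\item[(i)] Every $f\in\F^p_{2\a,\om}$ can be written as
$$f=\sum_{i=1}^{2^{n-1}+1}g_ih_i,\qquad\text{with}\quad
\sum_i\|g_i\|_{\F^{p_1}_{\a,\om}}\|h_i\|_{\F^{p_2}_{\a,\om}}\le C\|f\|_{\F^p_{2\a,\om}},$$
where $C$ does not depend on $f$.
\item[(ii)] If $r<2^{n-1}$, some $f\in\F^p_{2\a,\om}$ is not a sum of $r$ products $g_ih_i$ with $g_i\in\F^{p_1}_{\a,\om}$ and $h_i\in\F^{p_2}_{\a,\om}$.
\end{enumerate}
\end{theorem}

The closest result we know is algebraic. Fr\"oberg, Ottaviani and Shapiro \cite{FOS} proved that a generic form of even degree in $n+1$ variables is a sum of $2^n$ squares, that is, of $2^{n-1}$ products. Their theorem concerns generic forms and gives no estimates. As in their work, we study the differential of the map $(g,h)\mapsto\sum g_ih_i$. This leads to a division problem, which we solve exactly in every dimension.

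\begin{theorem}\label{th:div}
Let $\a>0$.
\begin{enumerate}
\item[(i)] If $0<p\le\infty$ and $\om$ is tempered, there are $2^n+1$ functions $G_i\in\F^\infty_\a$ such that $\F^p_{2\a,\om}=\sum_iG_i\F^p_{\a,\om}$.
\item[(ii)] If $G_1,\dots,G_m\in\F^\infty_\a$ and $\F^2_{2\a}=\sum_{i=1}^mG_i\F^2_\a$, then $m\ge2^n+1$.
\end{enumerate}
\end{theorem}

Skoda's division theorem \cite{Sk} does not apply here. With more than $n$ generators, it requires the type of $f$ to exceed $n+1$ times the type of the generators.

For $n\ge2$ we have not been able to decide whether the least number of products in Theorem~\ref{th:fact} is $2^{n-1}$ or $2^{n-1}+1$. In the classical Fock spaces of the plane it is the larger value, by the next result and the inclusions $\F^p_\b\subset\F^\infty_\b$.

\begin{theorem}\label{th:plane}
Let $n=1$, $\a_1,\a_2>0$ and $0<p<\infty$. The functions of $\F^p_{\a_1+\a_2}$ of the form $gh$, with $g\in\F^\infty_{\a_1}$ and $h\in\F^\infty_{\a_2}$, form a set of the first category. In particular, $\F^1_{2\a}\ne\F^2_\a\cdot\F^2_\a$.
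\end{theorem}

Our starting point is the idea by which Cascante, F\`abrega and Pel\'aez \cite{CFP} obtain Littlewood-Paley formulas for all $p>0$ and all $\om\in\Ainfty$. Since small powers of $|f|$ are subharmonic, $\om$ only matters through its averages on unit balls, and the Gaussian kernel absorbs the variation of these averages. We use this idea to attach to each $f$ a slowly varying majorant, which then serves as a new weight. The nonlinear problem in $L^p$ becomes a problem in weighted Fock spaces with supremum norms, where a fixed point argument is available.

Section~\ref{sec:w} contains the construction of the majorants. Theorem~\ref{th:div}(i) is proved in Section~\ref{sec:div} and Theorem~\ref{th:fact}(i) in Section~\ref{sec:fact}. Both lower bounds are obtained in Section~\ref{sec:low}, and Section~\ref{sec:plane} is devoted to Theorem~\ref{th:plane}.

As usual, $A\lesssim B$ means that $A\le CB$ with $C$ independent of the relevant variables, and $A\asymp B$ that $A\lesssim B\lesssim A$. We put $\langle z,w\rangle=\sum z_j\overline{w}_j$ and $\Z[i]=\Z+i\Z$. Products of normed spaces carry the maximum norm.

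\section{Tempered weights and slowly varying majorants}\label{sec:w}

By \eqref{eq:Aq} and \eqref{eq:temp}, a tempered weight satisfies $\om(B(z,\varrho))\asymp\om(B(z,1))$ for each fixed $\varrho$. Hence the class is invariant under dilations, and we may give $\a$ any convenient value.

The normalized kernels and the Weyl operators are
$$k^\b_a(z)=e^{\b\langle z,a\rangle-\frac\b2|a|^2},\qquad W^\b_af(z)=k_a^\b(z)f(z-a).$$
They satisfy $|W^\b_af|_\b(z)=|f|_\b(z-a)$ and
\begin{equation}\label{eq:weyl}
W_a^{\b+\g}(fg)=(W^\b_af)(W^\g_ag),\qquad W^\b_aW^\b_b=e^{-i\b\im\langle a,b\rangle}W^\b_{a+b}.
\end{equation}
The Fock projection
$$P_\b f=\left(\frac\b\pi\right)^n\int_{\C^n}f(w)e^{-\frac\b2|w|^2}k^\b_w\,dV(w)$$
reproduces the entire functions such that $|f|_\b$ has polynomial growth.

For $M\ge1$ and $0<\delta\le1$, let $\VV(M,\delta)$ be the class of positive functions $v$ with
$$v(z)\le(1+\delta|z-w|)^Mv(w),\qquad z,w\in\C^n.$$
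It is stable under $v\mapsto v^\theta$ for $|\theta|\le1$. We denote by $\HH_\b(v)$ the Banach space of entire functions with $\|f\|_{\b,v}:=\sup|f|_\b/v<\infty$.

The next estimate is \cite[Lemma~3.1]{CFP}. We recall the argument, since that paper deals with $n=1$.

\begin{letterlemma}\label{le:B}
If $\om$ is tempered and $0<p,\b<\infty$, then
$$|f|^p_\b(z)\lesssim\frac1{\om(B(z,1))}\int_{B(z,1)}|f|_\b^p\,\om\,dV,\qquad f\in H(\C^n),\ z\in\C^n.$$
\end{letterlemma}

\begin{proof}
Since $|W^\b_{-z}f|^{p/q}$ is subharmonic, $|f|_\b^{p/q}(z)\lesssim\int_{B(z,1)}|f|_\b^{p/q}\,dV$. Now apply H\"older's inequality with exponent $q$, and \eqref{eq:Aq}.
\end{proof}

\begin{lemma}\label{le:major}
Let $\om$ be tempered, $0<p,\b<\infty$ and $M\ge1$ with $Mp>\kappa+2n$. For each $0<\delta\le1$ and each nonzero $f\in\F^p_{\b,\om}$, there is $v\in\VV(M,\delta)$ such that $|f|_\b\le v$ and $\|v\|_{L^p(\om)}\le C_\delta\|f\|_{\F^p_{\b,\om}}$.
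\end{lemma}

\begin{proof}
We take the Peetre-type maximal function
$$v(z)=\sup_w|f|_\b(w)(1+\delta|z-w|)^{-M}.$$
Lemma~\ref{le:B} and \eqref{eq:temp} give
$$v(z)^p\lesssim\int_{\C^n}\frac{|f|_\b^p(u)\,\om(u)}{(1+\delta|z-u|)^{Mp}\,\om(B(u,1))}\,dV(u).$$
By \eqref{eq:temp} again,
\begin{equation}\label{eq:int}
\int_{\C^n}(1+\delta|z-u|)^{-Mp}\,\om(z)\,dV(z)\le C_\delta\,\om(B(u,1)),
\end{equation}
so the norm estimate follows from Fubini's theorem. The triangle inequality shows that $v\in\VV(M,\delta)$.
\end{proof}

When $\delta$ is small, multiplication by a weight of $\VV(M,\delta)$ almost preserves analyticity.

\begin{lemma}\label{le:comm}
If $u,v\in\VV(M,\delta)$ and $f\in\HH_\b(v)$, then
$$|P_\b(uf)-uf|_\b\le C\delta\,\|f\|_{\b,v}\,uv,\qquad C=C(n,\b,M).$$
\end{lemma}

\begin{proof}
Since $f=P_\b f$, the left hand side at $z$ is at most a constant times
$$\int_{\C^n}|u(w)-u(z)|\,|f|_\b(w)\,e^{-\frac\b2|z-w|^2}dV(w).$$
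It remains to use that $|u(w)-u(z)|\le M\delta(1+|z-w|)^Mu(z)$ and that $v(w)\le(1+|z-w|)^Mv(z)$.
\end{proof}

We also need the atomic decomposition of \cite{JPR}, with constants that are uniform in the weight.

\begin{lemma}\label{le:atom}
Given $M$ and $\b$, there are $C>0$ and a lattice $\Lambda=\nu^{-1}\Z[i]$, $\nu\in\N$, with the following property. For each $v\in\VV(M,1)$ there are linear functionals $c_a$, $a\in\Lambda^n$, such that
$$f=\sum_{a\in\Lambda^n}c_a(f)k_a^\b,\qquad|c_a(f)|\le C\|f\|_{\b,v}\,v(a),\qquad f\in\HH_\b(v).$$
\end{lemma}

\begin{proof}
Let $Q_a$ be the cube of side $1/\nu$ centered at $a\in\Lambda^n$. For $w\in Q_a$, \eqref{eq:weyl} gives $k^\b_w=\epsilon(w)W^\b_ak^\b_{w-a}$ with $|\epsilon(w)|=1$. Moreover, $|k^\b_{w-a}-1|_\b(z)\lesssim\nu^{-1}e^{-\b|z|^2/4}$. Hence
$$|k^\b_w-\epsilon(w)k^\b_a|_\b(z)\lesssim\nu^{-1}e^{-\frac\b4|z-a|^2}.$$
Put $c_a^0(f)=(\b/\pi)^n\int_{Q_a}f(w)e^{-\b|w|^2/2}\epsilon(w)\,dV(w)$ and $Rf=\sum_ac^0_a(f)k^\b_a$. Then $|c_a^0(f)|\lesssim\|f\|_{\b,v}v(a)$, and the identity $f=P_\b f$ yields $\|I-R\|\lesssim\nu^{-1}$ on $\HH_\b(v)$, uniformly in $v$. Take $\nu$ so large that $\|I-R\|\le\frac12$, and set $c_a=c_a^0\circ R^{-1}$.
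\end{proof}

\section{A division theorem for $\F^p_{2\a,\om}$}\label{sec:div}

In this section $\a=\pi$. We will use $2^n$ generators of product type, which just fail to solve the division problem, and one more generator concentrated near a very sparse set.

\subsection{Preliminary results}
Let $s$ be the Weierstrass sigma function of $\Z[i]$, and let $t=W^\pi_{1/2}s$. These functions of one variable vanish exactly on $\Z[i]$ and $\frac12+\Z[i]$, respectively. The quasi-periodicity of $s$ (see \cite[Chapter~1]{Zhu}) and \eqref{eq:weyl} give
\begin{equation}\label{eq:per}
W^\pi_\g s=s,\qquad W^\pi_\g t=t,\qquad\g\in2\Z[i].
\end{equation}
In particular, $|s|_\pi$ and $|t|_\pi$ are doubly periodic.

Fix a smooth $\Z[i]$-periodic function $\chi$ which equals $0$ near the zeros of $s$ and $1$ near the zeros of $t$. For $f\in H(\C)$ put $\mathcal Bf=f\,\overline\partial\chi/(st)$. We use H\"ormander's device \cite{Hor}: if $\overline\partial w=\mathcal Bf$, then
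\begin{equation}\label{eq:koszul}
g=\frac{\chi f}{s}-tw\quad\text{and}\quad h=\frac{(1-\chi)f}{t}+sw
\end{equation}
are entire and $f=sg+th$. By periodicity, for $\b\ge2\pi$,
\begin{equation}\label{eq:koszulest}
|\mathcal Bf|_{\b-2\pi}\lesssim|f|_\b,\qquad|g|_{\b-\pi}+|h|_{\b-\pi}\lesssim|f|_\b+|w|_{\b-2\pi}.
\end{equation}
For $\b=2\pi$ there is no weight left in the $\overline\partial$-equation. To get a decaying solution we have to cancel moments.

\begin{lemma}\label{le:one}
Let $N\in\N$, $a\in\C$, and let $\g_1,\dots,\g_N$ be distinct nonzero points of $2\Z[i]$ with $|\g_l|\le\rho$. There are numbers $b_l$ with $|b_l|\le\rho^N$, and $g,h\in H(\C)$, such that
$$k^{2\pi}_a-\sum_{l=1}^Nb_lk^{2\pi}_{a+\g_l}=sg+th,\qquad|g|_\pi(z)+|h|_\pi(z)\le\frac{C_N\,\rho^{2N}}{(1+|z-a|)^N}.$$
\end{lemma}

\begin{proof}
Let $c_l=\prod_{j\ne l}\g_j/(\g_j-\g_l)$. Then $|c_l|\le\rho^N$, and Lagrange's formula gives $\sum_lc_lQ(\z+\g_l)=Q(\z)$ for all polynomials $Q$ of degree less than $N$. By \eqref{eq:weyl}, the function
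$$f=k_a^{2\pi}-\sum_lc_lW^{2\pi}_{\g_l}k_a^{2\pi}$$
has the required form, with $|b_l|=|c_l|$. By \eqref{eq:weyl} and \eqref{eq:per}, $\mathcal B(W^{2\pi}_\g F)(\z)=\mathcal BF(\z-\g)$ for $F\in H(\C)$ and $\g\in2\Z[i]$. Therefore $\int_\C Q\,\mathcal Bf\,dV=0$ whenever $\deg Q<N$. So the Cauchy transform $w$ of $\mathcal Bf$ satisfies
$$(z-a)^jw(z)=\frac1\pi\int_\C\frac{(\z-a)^j\,\mathcal Bf(\z)}{z-\z}\,dV(\z),\qquad 0\le j\le N.$$
With $\g_0=0$, we have
$$(1+|\z-a|)^N|f|_{2\pi}(\z)\lesssim\rho^{2N}\sum_{l=0}^Ne^{-|\z-a-\g_l|^2}.$$
Hence $(1+|z-a|)^N|w(z)|\lesssim\rho^{2N}$, and the lemma follows from \eqref{eq:koszul} and \eqref{eq:koszulest}.
\end{proof}

The second ingredient is combinatorial. We need a sparse set such that every lattice point is a vertex of a grid whose other vertices all lie in the set.

\begin{lemma}\label{le:grid}
Let $\Lambda=\nu^{-1}\Z[i]$ and $N\in\N$. For each even $D\ge2$ there is $A\subset\Lambda^n$ such that:
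\begin{enumerate}
\item[(i)] $|x-x'|\ge D$ for distinct $x,x'\in A$;
\item[(ii)] for each $a\in\Lambda^n$ and $1\le j\le n$ there are distinct positive multiples $\g_{j,1},\dots,\g_{j,N}$ of $D$, bounded by $C(n,N,\nu)D^{2n+1}$, such that all the points of
$$\Gamma_a=\prod_{j=1}^n\{a_j,\,a_j+\g_{j,1},\dots,a_j+\g_{j,N}\}$$
other than $a$ belong to $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of Erd\H{o}s \cite{Er}, there is a finite tournament $\mathcal T$ in which any set of at most $n$ vertices is beaten by some other vertex. We write $\tau\to\tau'$ if $\tau$ beats $\tau'$, so that $\tau\to\tau'$ and $\tau'\to\tau$ never hold together.

A \emph{label} is a pair $(\tau,c)$, where $\tau\in\mathcal T$ and $c$ is a class of $\Lambda^n$ modulo $D\Z[i]^n$. There are $L=\#\mathcal T\,(\nu D)^{2n}$ labels. We assign them cyclically to the strips
$$\{z\in\C:\,4lD\le\re z<(4l+1)D\},\qquad l\in\Z.$$
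A point $z\in\C$ is at distance less than $D$ from at most one strip. If there is such a strip, we say that $z$ \emph{sees} its label.

Let $A$ be the set of $x\in\Lambda^n$ for which there is a label $(\tau,c)$ such that:
\begin{itemize}
\item $x\in c$;
\item some coordinate of $x$ lies in a strip labelled $(\tau,c)$;
\item every other label $(\tau',c')$ seen by a coordinate of $x$ satisfies $\tau\to\tau'$.
\end{itemize}

Let $x,x'\in A$, with labels $(\tau,c)$ and $(\tau',c')$, and assume that $|x-x'|<D$. Then some coordinate of $x$ sees $(\tau',c')$, and some coordinate of $x'$ sees $(\tau,c)$. If the labels were different, we would have $\tau\to\tau'\to\tau$. So $c=c'$, and this forces $x=x'$. This proves (i).

Given $a\in\Lambda^n$, let $c$ be its class. Choose $\tau$ which beats all the vertices appearing in the labels seen by $a_1,\dots,a_n$. Each strip contains exactly one point of $a_j+D\Z$. Let $a_j+\g_{j,1},\dots,a_j+\g_{j,N}$ be the first $N$ of these points which are to the right of $a_j$ and lie in strips labelled $(\tau,c)$. Then $\g_{j,l}\le4DL(N+1)$, and every point of $\Gamma_a\setminus\{a\}$ satisfies the three conditions with the label $(\tau,c)$.
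\end{proof}

\subsection{Main results}
For $I\subset\{1,\dots,n\}$, let
$$G_I(z)=\prod_{j\in I}s(z_j)\prod_{j\notin I}t(z_j)\in\F^\infty_\pi.$$

\begin{proposition}\label{pr:div}
Given $M\ge1$, there is $G_*\in\F^\infty_\pi$ such that, for every $v\in\VV(M,1)$, the operator
$$T:\HH_\pi(v)^{2^n+1}\to\HH_{2\pi}(v),\qquad T\big(h_*,(h_I)_I\big)=G_*h_*+\sum_IG_Ih_I,$$
has a linear right inverse whose norm is bounded independently of $v$.
\end{proposition}

\begin{proof}
Fix an integer $N>M+2n$, and let $\Lambda$ be given by Lemma~\ref{le:atom} with $\b=2\pi$. Let $D$ be a large even integer, let $A$ be as in Lemma~\ref{le:grid}, and let $\rho=C(n,N,\nu)D^{2n+1}$. The implicit constants below do not depend on $D$. Define
$$G_*=\sum_{y\in A}k_y^\pi.$$
Since $A$ is separated, $G_*\in\F^\infty_\pi$. We have $(k_x^\pi)^2=k_x^{2\pi}$ and $|z-x|^2+|z-y|^2\ge\frac12|x-y|^2$. So, for $x\in A$,
\begin{equation}\label{eq:cross}
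|G_*k_x^\pi-k_x^{2\pi}|_{2\pi}(z)\le\sum_{y\in A\setminus\{x\}}e^{-\frac\pi2(|z-x|^2+|z-y|^2)}\lesssim e^{-\frac\pi8D^2}e^{-\frac\pi4|z-x|^2}.
\end{equation}

Let $a\in\Lambda^n$. We apply Lemma~\ref{le:one} in each variable $z_j$, with the points $\g_{j,l}$, and multiply the $n$ identities. This gives
$$k_a^{2\pi}=\sum_IG_Ih_{I,a}+\sum_{x\in\Gamma_a\setminus\{a\}}b_{a,x}k_x^{2\pi},$$
where $|b_{a,x}|\le\rho^{nN}$ and $|h_{I,a}|_\pi(z)\lesssim\rho^{2nN}(1+|z-a|)^{-N}$. Put
$$h_{*,a}=\sum_{x\in\Gamma_a\setminus\{a\}}b_{a,x}k_x^\pi,\qquad h_a=\big(h_{*,a},(h_{I,a})_I\big).$$
The points $x$ in this sum belong to $A$, and $|x-a|\le\sqrt n\,\rho$. Thus $h_{*,a}$ obeys the same bound as $h_{I,a}$, and \eqref{eq:cross} gives
$$|k_a^{2\pi}-Th_a|_{2\pi}(z)\lesssim\rho^{2nN}e^{-\frac\pi8D^2}(1+|z-a|)^{-N}.$$

For $f\in\HH_{2\pi}(v)$, let $S_0f=\sum_ac_a(f)h_a$. By the choice of $N$, we have $\sum_av(a)(1+|z-a|)^{-N}\lesssim v(z)$. Consequently,
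$$\|S_0\|\lesssim\rho^{2nN}\quad\text{and}\quad\|I-TS_0\|\lesssim\rho^{2nN}e^{-\frac\pi8D^2},$$
uniformly in $v$. Since $\rho$ is a polynomial in $D$, we can fix $D$ so that $\|I-TS_0\|\le\frac12$. Then $S_0(TS_0)^{-1}$ is the desired right inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:div}(i)]
It is clear that $G\F^p_{\pi,\om}\subset\F^p_{2\pi,\om}$ for $G\in\F^\infty_\pi$. If $p<\infty$, take $M$ as in Lemma~\ref{le:major}, and let $v\in\VV(M,1)$ be the majorant of a nonzero $f\in\F^p_{2\pi,\om}$. Then $f\in\HH_{2\pi}(v)$ and $\HH_\pi(v)\subset\F^p_{\pi,\om}$, so Proposition~\ref{pr:div} applies. If $p=\infty$, take $v=1$.
\end{proof}

\section{Finite factorization of weighted Fock spaces}\label{sec:fact}

Throughout this section $r=2^{n-1}+1$. We take $\a=\pi$ if $n\ge2$, and $\a=2\pi$ if $n=1$. First we find a zero of the map $(g,h)\mapsto\sum g_ih_i$ at which its differential is onto.

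\begin{lemma}\label{le:base}
Given $M\ge1$, there are $U_i,V_i\in\F^\infty_\a$, $1\le i\le r$, such that $\sum_iU_iV_i=0$ and, for every $v\in\VV(M,1)$, the operator
$$\HH_\a(v)^{2r}\to\HH_{2\a}(v),\qquad(g,h)\mapsto\sum_{i=1}^r(V_ig_i+U_ih_i),$$
has a linear right inverse whose norm is bounded independently of $v$.
\end{lemma}

\begin{proof}
Let $n\ge2$. The product $G_IG_{I^c}$ does not depend on $I$, and there are $2^{n-1}$ unordered pairs $\{I,I^c\}$, which is an even number. Take as $(U_i,V_i)$ the pairs $(G_I,\pm G_{I^c})$, half of them with each sign, together with $(G_*,0)$. Then apply Proposition~\ref{pr:div}.

Let $n=1$, and take $(U_1,V_1)=(s^2,t^2)$ and $(U_2,V_2)=(st,-st)$. If $\lambda=\b-2\pi>0$ and $f\in\HH_\b(v)$, the function
$$w(z)=\frac1\pi\int_\C\frac{e^{\lambda\overline\z(z-\z)}}{z-\z}\,\mathcal Bf(\z)\,dV(\z)$$
solves $\overline\partial w=\mathcal Bf$, and
$$|w|_\lambda(z)\lesssim\int_\C\frac{e^{-\frac\lambda2|z-\z|^2}}{|z-\z|}\,|f|_\b(\z)\,dV(\z)\lesssim\|f\|_{\b,v}\,v(z).$$
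By \eqref{eq:koszul} and \eqref{eq:koszulest}, $f=sg+th$, where $g,h\in\HH_{\b-\pi}(v)$ depend linearly and boundedly on $f$. We use this with $\b=4\pi$, and then again, for $g$ and for $h$, with $\b=3\pi$.
\end{proof}

The next step moves this point to the spaces determined by two slowly varying weights. We then solve the nonlinear equation as in Graves' open mapping theorem \cite{Gr}.

\begin{proposition}\label{pr:sup}
Given $M\ge1$, there are $\delta,C>0$ with the following property. If $v_1$, $v_2$ and $v=v_1v_2$ belong to $\VV(M,\delta)$, and $f$ is an entire function with $|f|_{2\a}\le v$, then $f=\sum_{i=1}^rg_ih_i$, where $g_i,h_i$ are entire and
$$|g_i|_\a\le Cv_1,\qquad|h_i|_\a\le Cv_2.$$
\end{proposition}

\begin{proof}
The implicit constants in this proof do not depend on $\delta$, $v_1$ or $v_2$. Let $X=\HH_\a(v_1)^r\times\HH_\a(v_2)^r$ and $Y=\HH_{2\a}(v)$. The map $\Phi:X\to Y$, $\Phi(g,h)=\sum_ig_ih_i$, satisfies
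$$\|\Phi(x)-\Phi(x')\|\le r(\|x\|+\|x'\|)\|x-x'\|.$$
Put $\widetilde U_i=P_\a(v_1U_i)$, $\widetilde V_i=P_\a(v_2V_i)$ and $x_0=(\widetilde U,\widetilde V)$. By Lemma~\ref{le:comm},
\begin{equation}\label{eq:tilde}
|\widetilde U_i-v_1U_i|_\a\lesssim\delta v_1,\qquad|\widetilde V_i-v_2V_i|_\a\lesssim\delta v_2.
\end{equation}
Hence $\|x_0\|\lesssim1$. Since $\sum U_iV_i=0$, we also get $\|\Phi(x_0)\|\lesssim\delta$. Moreover,
$$\Phi(x_0+x)=\Phi(x_0)+Lx+\Phi(x),\qquad L(g,h):=\sum_i(\widetilde V_ig_i+\widetilde U_ih_i).$$

Given $y\in Y$, write $y=\sum_i(V_ig_i+U_ih_i)$ by means of the right inverse of Lemma~\ref{le:base}, and define
$$S_0y=\Big(\big(P_\a(g_i/v_2)\big)_i,\big(P_\a(h_i/v_1)\big)_i\Big).$$
By Lemma~\ref{le:comm},
$$|P_\a(g_i/v_2)-g_i/v_2|_\a\lesssim\delta\|y\|v_1,\qquad|P_\a(h_i/v_1)-h_i/v_1|_\a\lesssim\delta\|y\|v_2.$$
Together with \eqref{eq:tilde}, this shows that $\|S_0\|\lesssim1$ and $\|I-LS_0\|\lesssim\delta$. So, for all small $\delta$, $L$ has a linear right inverse $S$ with $\|S\|\le K$, where $K$ does not depend on $\delta$.

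Let $\e=1/(8rK^2)$, and fix $\delta$ so small that also $\|\Phi(x_0)\|\le\e/2$. The map
$$x\mapsto S\left(\tfrac\e2f-\Phi(x_0)-\Phi(x)\right)$$
sends the ball $\|x\|\le2K\e$ into itself, and has Lipschitz constant at most $\frac12$ there. Its fixed point $x$ satisfies $\Phi(x_0+x)=\frac\e2f$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fact}(i)]
Assume that $f\ne0$. If $p=\infty$, apply Proposition~\ref{pr:sup} with $v_1=\|f\|_{\F^\infty_{2\a}}$ and $v_2=1$. If $p<\infty$, choose $M$ as in Lemma~\ref{le:major} and then $\delta$ as in Proposition~\ref{pr:sup}. Let $v\in\VV(M,\delta)$ be the majorant of $f$, and put $v_j=v^{p/p_j}$. We obtain $f=\sum_{i=1}^rg_ih_i$ with
$$\|g_i\|_{\F^{p_1}_{\a,\om}}\|h_i\|_{\F^{p_2}_{\a,\om}}\lesssim\|v\|_{L^p(\om)}^{p/p_1}\|v\|_{L^p(\om)}^{p/p_2}\lesssim\|f\|_{\F^p_{2\a,\om}}.\qedhere$$
\end{proof}

\section{Lower bounds}\label{sec:low}

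\subsection{An entropy estimate}
Both lower bounds come from a comparison of metric entropies, in the spirit of Kolmogorov and Tikhomirov \cite{KT}. For $M\in\R$, write $\PP^M_\b=\HH_\b((1+|z|)^M)$.

\begin{lemma}\label{le:count}
Let $\b,\g>0$ and $M\ge0$, and let $E$ be a bounded subset of $(\PP^M_\b)^m$. Assume that $\Psi:E\to H(\C^n)$ satisfies
$$|\Psi(x)-\Psi(x')|_\g(z)\le C(1+|z|)^M\max_i|x_i-x_i'|_\b(z),\qquad z\in\C^n,$$
and that $\Psi(E)$ contains a ball of $\PP^{-M}_\g$. Then $m\b^n\ge\g^n$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and put
$$\lambda=\sqrt{1+\eta},\qquad\tau=\tfrac\b2\big((1+\eta)\log(1+\eta)-\eta\big)>0.$$
For large $R$, let $d=\lceil(1+\eta)\b R^2\rceil$ and $d'=\lfloor\g R^2\rfloor$. Write $[f]_\b=\sup_{|z|\le R}|f|_\b(z)$. We will use that, in a normed space of real dimension $k$, a ball of radius $\varrho$ can be covered by $(1+2\varrho/\e)^k$ balls of radius $\e$, but not by fewer than $(\varrho/\e)^k$ sets of diameter at most $\e$.

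Let $g$ be a component of a point of $E$, and let $g=\sum_jg_j$ be its homogeneous expansion. Cauchy's estimates give $|g_j(z)|\le\lambda^{-j}\max_{|\z|=\lambda}|g(\z z)|$. Hence
$$\Big[\sum_{j>d}g_j\Big]_\b\lesssim R^M\lambda^{-d}e^{\frac\b2\eta R^2}\le R^Me^{-\tau R^2},\qquad\Big[\sum_{j\le d}g_j\Big]_\b\lesssim R^M.$$
We cover the set of these Taylor polynomials by balls of radius $e^{-\tau R^2}$ for the norm $[\,\cdot\,]_\b$. In this way $E$ is divided into $J$ parts, with
$$\log J\le2m\binom{d+n}n\big(\tau R^2+O(\log R)\big),$$
and the image of each part under $\Psi$ has $[\,\cdot\,]_\g$-diameter $O(R^{2M}e^{-\tau R^2})$.

On the other hand, let $f$ be a polynomial of degree at most $d'$. By the maximum principle on complex lines, for $|z|\ge R$,
$$|f|_\g(z)\le[f]_\g\,(|z|/R)^{\g R^2}e^{-\frac\g2(|z|^2-R^2)}\le[f]_\g\,e^{-\frac\g2(|z|-R)^2}.$$
So $\|f\|_{\PP^{-M}_\g}\lesssim R^M[f]_\g$. It follows that a translate of $\Psi(E)$ contains all such polynomials with $[f]_\g\le cR^{-M}$, for some $c>0$ independent of $R$. Therefore
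$$\log J\ge2\binom{d'+n}n\big(\tau R^2-O(\log R)\big).$$
Letting $R\to\infty$ we get $m(1+\eta)^n\b^n\ge\g^n$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fact}(ii)}
By Lemma~\ref{le:B}, \eqref{eq:temp} and \eqref{eq:int}, there is $M$ such that
$$\F^{p_j}_{\a,\om}\subset\PP^M_\a\quad(j=1,2)\qquad\text{and}\qquad\PP^{-M}_{2\a}\subset\F^p_{2\a,\om}.$$
Assume that every function of $\F^p_{2\a,\om}$ is a sum of $r$ products as in the statement. Let $E_K$ be the closed ball of radius $K$ in $(\PP^M_\a)^{2r}$, and let $\Phi(g,h)=\sum_{i=1}^rg_ih_i$. The sets $\Phi(E_K)$, $K\in\N$, cover $\PP^{-M}_{2\a}$. By Montel's theorem they are closed under locally uniform convergence. So, by Baire's theorem, one of them contains a ball of $\PP^{-M}_{2\a}$. Lemma~\ref{le:count} gives $2r\a^n\ge(2\a)^n$, that is, $r\ge2^{n-1}$. \qed

\subsection{Proof of Theorem~\ref{th:div}(ii)}
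Lemma~\ref{le:count} alone gives $m\ge2^n$. To exclude equality we deform the spaces, as is done to prove strict density inequalities for sampling \cite{GHOR}. The use of Schur products for this purpose is borrowed from magnetic perturbation theory \cite{Co}.

We normalize the norm of $\F^2_\b$ so that its reproducing kernel is $K_w(z)=e^{\b\langle z,w\rangle}$. For $0\le\e<\a/2$, consider
$$T_\e:(\F^2_{\a-\e})^m\to\F^2_{2\a-\e},\qquad T_\e h=\sum_iG_ih_i,$$
where now the product carries the Hilbert norm. Since $T_0$ is onto, $T_0T_0^*\ge cI$ for some $c>0$. The adjoint sends $K_w$ to $(\overline{G_i(w)}K_w)_i$. Hence the kernel
$$\Theta(z,w)=\Big(\sum_iG_i(z)\overline{G_i(w)}e^{\a\langle z,w\rangle}-ce^{2\a\langle z,w\rangle}\Big)e^{-\a(|z|^2+|w|^2)}$$
is positive semidefinite. It satisfies $|\Theta(z,w)|\lesssim e^{-\a|z-w|^2/2}$.

Let $\g=2\a-\e$, $f\in\F^2_\g$ and $F(z)=f(z)e^{-\g|z|^2/2}$. The reproducing formula shows that the quadratic form of $T_\e T_\e^*-cI$ at $f$ equals
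$$\left(\frac\g\pi\right)^{2n}\iint\Theta(z,w)\,e^{-i\e\im\langle z,w\rangle}e^{\frac\e2|z-w|^2}F(w)\overline{F(z)}\,dV(w)\,dV(z).$$
The kernel
$$e^{-i\e\im\langle z,w\rangle}e^{-\frac\e2|z-w|^2}=e^{\e\langle w,z\rangle-\frac\e2(|z|^2+|w|^2)}$$
is positive semidefinite, and so is its product with $\Theta$. Thus the integral becomes nonnegative if we replace $e^{\e|z-w|^2/2}$ by $e^{-\e|z-w|^2/2}$. This replacement changes the kernel by $O(\e|z-w|^2e^{-\a|z-w|^2/4})$. By Schur's test, $T_\e T_\e^*\ge(c-C\e)I$, so $T_\e$ is onto for some $\e>0$.

By the open mapping theorem, $T_\e$ maps the unit ball onto a neighbourhood of the origin. We have the continuous inclusions $\F^2_{\a-\e}\subset\PP^{n+1}_{\a-\e}$ and $\PP^{-n-1}_\g\subset\F^2_\g$. So Lemma~\ref{le:count} applies to $T_\e$ and gives
$$m\ge\left(\frac{2\a-\e}{\a-\e}\right)^n>2^n.\qed$$

\section{Failure of the strong factorization in the plane}\label{sec:plane}

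From now on $n=1$. After a dilation, $\a_1=\theta$ and $\a_2=1-\theta$, with $0<\theta<1$. We will construct polynomials $f$ with few distinct zeros, such that $|f|_1$ has many peaks of comparable height. The geometry is that of a regular polygon of point masses with an extra mass at the center. Rhie \cite{Rh} used this configuration to produce gravitational lenses with the largest possible number of images (see \cite{KN}).

\subsection{Test functions}
Let $Q(\z)=1+\z^9$. Let $a_1,\dots,a_9$ be its zeros, and put $a_0=0$.

\begin{lemma}\label{le:lens}
There are $\g>0$, $u_0\in\R$ and $0<r_1<r_2$ such that
$$u(\z)=\tfrac12|\z|^2-\g\log|\z|-\tfrac19\log|Q(\z)|-u_0$$
is nonnegative and vanishes exactly on the set $Z$ of the $18$ points $r_ke^{2\pi ij/9}$, $k=1,2$, $0\le j\le8$. Moreover, $u(\z)\asymp|\z-\xi|^2$ near each $\xi\in Z$.
\end{lemma}

\begin{proof}
Let $\phi(x)=\frac12e^{2x}-\frac19\log(1+e^{9x})$. Then $\phi'(x)=e^{2x}-(1+e^{-9x})^{-1}$ is positive, because $e^{2x}+e^{-7x}>1$. It tends to $0$ at $-\infty$ and to $\infty$ at $\infty$. The sign of $\phi''$ is that of
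$$2(e^{-7x}+2e^{2x}+e^{11x})-9.$$
This function is strictly convex, tends to $\infty$ at both ends and equals $-1$ at $0$. So $\phi''<0$ on an interval $(x_-,x_+)$, and $\phi''>0$ outside its closure.

For $\phi'(x_+)\le\g\le\phi'(x_-)$, let $y_1\le x_-$ and $y_2\ge x_+$ be the solutions of $\phi'=\g$. The integral $\int_{y_1}^{y_2}(\phi'-\g)$ is continuous in $\g$, and has opposite signs at the two extreme values of $\g$. Choose $\g$ so that it vanishes. Then $\phi(x)-\g x$ attains its minimum $u_0$ exactly at $y_1$ and $y_2$, and $\phi''>0$ at both points. Put $r_k=e^{y_k}$. The lemma follows from the identity
$$u(\z)=\big(\phi(\log|\z|)-\g\log|\z|-u_0\big)+\frac19\log\frac{1+|\z|^9}{|1+\z^9|}.\qedhere$$
\end{proof}

\begin{lemma}\label{le:lin}
\begin{enumerate}
\item[(i)] For each $y\in\R^Z$ there are $b\in\R$ and a polynomial $\psi$ of degree at most $8$, depending linearly on $y$, such that $b+\re\big(\psi(\xi)/Q(\xi)\big)=y_\xi$ for $\xi\in Z$.
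\item[(ii)] If $\sum_{j=0}^9m_j/(\z-a_j)+c_1+c_2\z$ vanishes on $Z$, then all its coefficients are zero.
\item[(iii)] There is a nonzero $\lambda\in\R^Z$ such that $\sum_\xi\lambda_\xi F(\xi)=0$ whenever $F(\z)=\log|\z-a_j|$, $0\le j\le9$, or $F$ is the real part of a polynomial of degree at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pairs $(b,\psi)$ with $\psi(\z)=\sum_{j=0}^8\psi_j\z^j$ and $\psi_0\in\R$ form a real space of dimension $18$. So it is enough to see that $y=0$ implies $b=0$ and $\psi=0$. The discrete Fourier transform on each circle $|\xi|=r_k$, $k=1,2$, gives
$$b(1+r_k^9)+\psi_0=0,\qquad\psi_jr_k^j+\overline{\psi_{9-j}}\,r_k^{9-j}=0\quad(1\le j\le8).$$
These systems have only the trivial solution, since $r_1\ne r_2$ and $j\ne9-j$.

(ii) The numerator of this rational function has degree at most $11$ and has $18$ zeros.

(iii) These functions span a real space of dimension at most $15$.
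\end{proof}

\begin{proposition}\label{pr:test}
There are $c,C>0$ such that for each large $l\in\N$ there is a polynomial $f$ with the following properties, where $R=3\sqrt l$:
\begin{enumerate}
\item[(i)] $|f|_1(z)\le C\sum_{\xi\in Z}e^{-c|z-R\xi|^2}$ for $z\in\C$;
\item[(ii)] if $f=gh$, where $g,h$ are entire, $|g|_\theta\le K$ and $|h|_{1-\theta}\le K$ for some $K\ge e$, then $K\ge R^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\lambda$ as in Lemma~\ref{le:lin}(iii), fix $\xi_0\in Z$ with $\lambda_{\xi_0}\ne0$, and put $z_0=R\xi_0+2$. Let $b$ and $\psi$ be given by Lemma~\ref{le:lin}(i) for $y_\xi=-\log|R\xi-z_0|$. Then $b$ and the coefficients of $\psi$ are $O(\log R)$. Writing $\z=z/R$, we define
$$f(z)=e^{R^2u_0+b}\,(z-z_0)\,\z^{\lceil\g R^2\rceil}\left(Q(\z)+\frac{\psi(\z)}l\right)^l.$$

Fix small disjoint discs $\Delta_\xi$ centered at the points of $Z$, on which $u(\z)\asymp|\z-\xi|^2$. For $\z\in\Delta_\xi$,
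$$l\log\left|1+\frac{\psi(\z)}{lQ(\z)}\right|=\re\frac{\psi(\z)}{Q(\z)}+O(1)=\re\frac{\psi(\xi)}{Q(\xi)}+O(1+|z-R\xi|).$$
Since $l=R^2/9$, the choice of $b$ and $\psi$ gives
$$\log|f|_1(z)=-R^2u(\z)+\log\frac{|z-z_0|}{|R\xi-z_0|}+O(1+|z-R\xi|),\qquad\z\in\Delta_\xi.$$
As $|R\xi-z_0|\ge2$, this proves (i) for these values of $\z$. It also shows that
\begin{equation}\label{eq:peak}
|f|_1\asymp1\quad\text{on }B(R\xi,1),\qquad\xi\in Z.
\end{equation}

Let $\widetilde u$ be obtained from $u$ by replacing $|Q|$ with $\max\{|Q|,\e\}$. We fix $\e>0$ so small that $\widetilde u(\z)\gtrsim1+|\z|^2$ outside the discs $\Delta_\xi$. For all $\z$,
$$|Q+\psi/l|\le\max\{|Q|,\e\}\,(1+C l^{-1}\log R).$$
Hence, outside the discs and for large $R$,
$$\log|f|_1(z)\le-R^2\widetilde u(\z)+O\big(\log R+\log(1+|\z|)\big)\le-c(R^2+|z|^2).$$
This completes the proof of (i).

Now let $f=gh$ be as in (ii), and consider
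$$H=\log|g|-\theta\log|f|=\log|g|_\theta-\theta\log|f|_1.$$
By \eqref{eq:peak}, $K^{-1}\lesssim|g|_\theta\le K$ on $B(R\xi,1)$. So $H$ is harmonic and $O(\log K)$ there, and
\begin{equation}\label{eq:H}
|H(R\xi)|+|\nabla H(R\xi)|\lesssim\log K,\qquad\xi\in Z.
\end{equation}
The zeros of $f$ are the simple zero $z_0$ and the points $Ra_j'$, $0\le j\le9$, where $a_0'=0$ and $|a_j'-a_j|\lesssim R^{-2}\log R$. Since $g$ has order at most $2$, Hadamard's theorem gives
$$H(z)=\mu\log|z-z_0|+H_1(z/R),\qquad H_1(\z)=\sum_{j=0}^9m_j\log|\z-a_j'|+\re q(\z),$$
where $\mu\in\{-\theta,1-\theta\}$, $m_j\in\R$ and $q$ is a polynomial of degree at most $2$. By \eqref{eq:H},
$$\Big|\sum_j\frac{m_j}{\xi-a_j'}+q'(\xi)\Big|=|\nabla H_1(\xi)|\lesssim R\log K,\qquad\xi\in Z.$$
The injectivity in Lemma~\ref{le:lin}(ii) is stable under small perturbations of the points $a_j$. Hence $|m_j|\lesssim R\log K$. So we may replace $a_j'$ by $a_j$ in $H_1(\xi)$ with an error $O(\log K)$, and Lemma~\ref{le:lin}(iii) gives
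$$\sum_\xi\lambda_\xi H_1(\xi)=O(\log K).$$
Finally, $\sum_\xi\lambda_\xi=0$, and $|R\xi-z_0|\asymp R$ for $\xi\ne\xi_0$. Therefore
$$\sum_\xi\lambda_\xi\log|R\xi-z_0|=-\lambda_{\xi_0}\log R+O(1).$$
These two estimates and \eqref{eq:H} yield $|\mu\lambda_{\xi_0}|\log R\lesssim\log K$. Since $|\mu|\ge\min\{\theta,1-\theta\}$, we obtain (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:plane}}
For an integer $K\ge3$, let $E_K$ be the set of products $gh$ of entire functions with $|g|_\theta\le K$ and $|h|_{1-\theta}\le K$. It is closed under locally uniform convergence, by Montel's theorem, and invariant under the operators $W^1_a$, by \eqref{eq:weyl}. It suffices to show that the closed set $E_K\cap\F^p_1$ has empty interior in $\F^p_1$.

Otherwise, there are $f_0\in\F^p_1$ and $\e>0$ such that $f_0+f\in E_K$ whenever $\|f\|_{\F^p_1}\le\e$. For each such $f$ and each $a\in\C$,
$$W^1_af_0+f=W^1_a(f_0+W^1_{-a}f)\in E_K.$$
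By Lemma~\ref{le:B}, $|f_0|_1$ vanishes at infinity, so $W^1_af_0\to0$ locally uniformly as $a\to\infty$. Hence $E_K$ contains the ball $\|f\|_{\F^p_1}\le\e$. The polynomials of Proposition~\ref{pr:test} are bounded in $\F^p_1$ by (i), so all of them belong to a single set $E_{K'}$. This contradicts (ii) when $R$ is large. \qed

\end{document}
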